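\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\muh}{\hat{\mu}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\OPT}{OPT}
\allowdisplaybreaks

\title{Sharp Rates and Instance Optimality for\\ Heteroskedastic Mean Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation of the common mean of $n$ independent Gaussians whose variances are unequal and unknown. In the Subset-of-Signals model, $m$ of the variances are at most $1$. Compton and Valiant found the optimal error in this model up to polylogarithmic factors, for $m\ge C\log n$. We determine it up to a universal constant, for every $2\le m\le n$ and every failure probability between $e^{-cn}$ and a small constant. At constant failure probability the error is of order $n^{m/(2m-2)}/m$ for $m\le\log n$, then $(\sqrt n/m^2)\log(en/m^4)$ for $m\le n^{1/4}$, and then $(n/m^4)^{1/6}$. Two-point lower bounds miss the logarithm in the middle range.

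One efficient estimator, given nothing but the samples, attains all these rates. It is also instance-optimal: for every list of variances, it is at least as accurate as the best estimator that receives a constant fraction of the samples and is told their variances up to permutation. Earlier comparisons of this kind lost polylogarithmic factors in the sample size. Finally, we show that the comparison fails if the informed estimator receives all the samples.
\end{abstract}

\section{Introduction}

Data pooled from many sensors, laboratories or workers is rarely of uniform quality, and the quality of each measurement often goes unrecorded. A line of work in theoretical computer science and statistics asks what this missing information costs.

Its basic example is heteroskedastic mean estimation \cite{CDKL14}. There are independent samples $X_i\sim N(\mu,\sigma_i^2)$ with $0<\sigma_1\le\dots\le\sigma_n$. We see them in an arbitrary order, we know nothing about the \emph{list} $\sigma=(\sigma_1,\dots,\sigma_n)$, and we want to estimate $\mu$.

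Two benchmarks are in use. The Subset-of-Signals model of Liang and Yuan \cite{LY20} asks for the worst-case error under the promise $\sigma_m\le1$. The second benchmark compares an estimator, list by list, with an oracle that knows the distribution of the variances. Both have been understood up to polylogarithmic factors. We settle both up to constants.

\subsection{Related Work}

Chierichetti, Dasgupta, Kumar, and Lattanzi \cite{CDKL14} combined the median with a search for tight clusters, obtaining error $\tilde O(n^{m/(2m-2)}\sigma_m)$ for $2\le m\le\log n$. Pensia, Jog, and Loh \cite{PJL22} and Devroye, Lattanzi, Lugosi, and Zhivotovskiy \cite{DLLZ23} analyzed median, modal and hybrid estimators. Liang and Yuan \cite{LY20} proved Subset-of-Signals lower bounds of order $(n/m^4)^{1/2}$ for $\log n\lesssim m\lesssim n^{1/4}$, and of order $(n/m^4)^{1/6}$ for $n^{1/4}\lesssim m\lesssim n^{1-\epsilon}$.

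Our starting point is the work of Compton and Valiant \cite{CV24}. Their balance-finding algorithm matches those lower bounds up to polylogarithmic factors, for $m\ge C\log n$ and inverse-polynomial failure probability.

Later guarantees are phrased using the Hellinger modulus of a density $p$. This is $\omega_p(s)=\sup\{r:H^2(p,p(\cdot-r))\le s\}$, the scale at which two-point testing becomes hard. For i.i.d.\ samples from a mixture of $k$ symmetric log-concave densities with a common center, Compton and Valiant \cite{CV25} attain error $\omega_p(O(k\log(n/\delta)\log^2n)/n)$ with probability $1-\delta$. For our problem, let $p_\sigma=\frac1n\sum_iN(0,\sigma_i^2)$. Han, Shetty, and Shkrob \cite{HSS26} show that an empirical Bayes estimator, supplied with bounds $\sigma_{\min},\sigma_{\max}$, has error $O(\omega_{p_\sigma}(s/n))$, where
\[
s=O\Big(\log^6\tfrac{n\sigma_{\max}}{\sigma_{\min}}\,\log\log\tfrac{n\sigma_{\max}}{\sigma_{\min}}+\log\tfrac1\delta\Big).
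\]
They also point out that the matching two-point lower bound, which concerns i.i.d.\ samples, does not directly apply to a fixed list.

Wang and Gao \cite{WG26} attain $\omega_p(O(\log(1/\delta))/n)$ for unknown symmetric unimodal densities with a monotone hazard rate. That class excludes the mixtures that make our problem hard, and we will see that such a bound is false here. Extensions of the Subset-of-Signals problem to high dimensions and to regression appear in \cite{DKLP25,CS26}.

\paragraph{Related Work Beyond Heteroskedastic Mean Estimation:}
Estimating a score function from the data is the classical route to adaptive location estimation \cite{Sto75}, and data-dependent weights on dyadic scales are central to \cite{WG26}. Scale-dependent penalties for scan statistics come from multiscale testing \cite{DS01}. Detecting a path in a tree is studied in \cite{ACHZ08}. Our lower bounds use the second moment method \cite{IS03}, applied to unordered non-identical samples. General bounds for such permutation mixtures are given in \cite{HNW24}, but we use a direct argument.

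\subsection{Our Contributions}

Our first result answers the question left by \cite{LY20,CV24}:
\begin{center}
\emph{What is the Subset-of-Signals error up to constant factors, and can one estimator attain it for every number of signals and every confidence level?}
\end{center}
Write $t=\log(1/\delta)$. Call $\delta$ \emph{admissible} if $e^{-c_*n}\le\delta\le c_*$, where $c_*>0$ is a small universal constant. Define
\[
R(n,m,\delta)=
\begin{cases}
\dfrac{\sqrt{n\min(t,m)}}{m}\Big(\dfrac{\sqrt n}{\delta}\Big)^{1/(m-1)} & \text{if } 2\le m\le\log(n/\delta),\\[10pt]
\dfrac{\sqrt{nt}}{m^2}\Big(t+\log\dfrac{nt^3}{m^4}\Big) & \text{if } \log(n/\delta)<m\le(nt^3)^{1/4},\\[10pt]
\sqrt t\,\Big(\dfrac{n}{m^4}\Big)^{1/6} & \text{if } (nt^3)^{1/4}<m\le n.
\end{cases}
\]

\begin{theorem}[Sharp Subset-of-Signals]\label{thm:sos}
There are universal constants $c,C>0$ such that the following hold for all $2\le m\le n$ and all admissible $\delta$.
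\begin{enumerate}
\item[(i)] For every $\mu$ and every list, Algorithm~\ref{alg:est} has error at most $C\sigma_mR(n,m,\delta)$ with probability at least $1-\delta$.
\item[(ii)] There is a list with $\sigma_m=1$ on which every estimator, even one that knows the list, has error at least $cR(n,m,\delta)$ with probability greater than $\delta$, for some $\mu$ and some order of the samples.
\end{enumerate}
\end{theorem}

The algorithm is given neither $m$ nor $\delta$ nor a scale, so we may optimize over $m$:

\begin{corollary}
For admissible $\delta$, Algorithm~\ref{alg:est} has error $O\big(\min_{2\le m\le n}\sigma_mR(n,m,\delta)\big)$ with probability at least $1-\delta$.
\end{corollary}

For constant $\delta$, Theorem~\ref{thm:sos} gives the three rates in the abstract. In particular, error $o(1)$ is possible exactly when $m/n^{1/4}\to\infty$. For $\delta=n^{-\Theta(1)}$, it shows that the factors $\log^{3/2}n$ and $\log^{1/2}n$ arising in the proofs of \cite{CV24} are necessary, and it covers the missing range $m<C\log n$.

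The theorem also separates estimation from two-point testing. If $\sigma_m\le1$ and $\log n\le m\le n^{1/4}$, then $\omega_{p_\sigma}(O(1)/n)=O(\sqrt n/m^2)$ \cite{HSS26}. The optimal error at constant $\delta$ is larger by the factor $\log(en/m^4)$. The Hellinger modulus is therefore not the right benchmark at this precision, and we compare with the oracle itself.

Draw $n'$ entries uniformly from the list $\sigma$, either with or without replacement, and generate one sample for each. The \emph{oracle} receives these samples in random order. It is told $\sigma$ and the multiset of entries drawn, but not which entry produced which sample. Let $\OPT(\sigma,n',\delta)$ be the infimum of the errors it can guarantee with probability $1-\delta$, uniformly in $\mu$.

\begin{theorem}[Instance optimality]\label{thm:inst}
There is a universal constant $\eta>0$ such that, for every $\mu$, every list $\sigma$, every admissible $\delta$, and either way of drawing, Algorithm~\ref{alg:est} satisfies
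\[
\Pr\big[\,|\muh-\mu|\le\OPT(\sigma,\lfloor\eta n\rfloor,\delta)\,\big]\ge1-\delta .
\]
\end{theorem}

With replacement, the oracle's samples are i.i.d.\ from a translate of the known unimodal density $p_\sigma$. For a known unimodal density $p$ and $\sqrt{n'}\ge6\log(2/\delta)$, an estimator of \cite{CV25} has error at most $4\omega_p(C\log(n'/\delta)/n')$ with probability $1-\delta$. So for admissible $\delta\ge e^{-c\sqrt n}$, our error is at most $4\omega_{p_\sigma}(C\log(n/\delta)/n)$. This replaces the six logarithms of \cite{HSS26} by one and removes the dependence on $\sigma_{\max}/\sigma_{\min}$.

One might hope to give the oracle all $n$ samples and lose a constant factor in the error instead. This is impossible, by a polynomial margin.

\begin{theorem}[Some loss of samples is necessary]\label{thm:nec}
There is a universal $c>0$ with the following property. Fix $\delta>0$ and let $n$ be large enough. For every estimator that is not told the list, there are $\mu$, a list $\sigma$ and an order on which its error is at least $c\sqrt n$ with probability at least $1/40$, although $\OPT(\sigma,n,\delta)\le1$ for drawing without replacement.
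\end{theorem}

We do not treat $\delta<e^{-c_*n}$ or dimensions above one, and we do not optimize constants. Unlike that of \cite{CV24}, our running time depends polylogarithmically on the spread of the data; see Section~\ref{sec:alg}.

\subsection{Preliminaries}

Logarithms are natural, $\phi_s$ is the density of $N(0,s^2)$, $y_+=\max(y,0)$, and $0/0=0$. The letters $c,C$ and the symbols $\lesssim,\asymp$ refer to universal constants. We choose $c_*$ last, so for admissible $\delta$ each of $t$, $n$ and $n/t$ exceeds any constant we need. For a given list, define
\[
M(v)=\#\{i:\sigma_i\le v\},\qquad N(v)=\sum_i\min(1,v/\sigma_i),\qquad J(v)=\frac{M(v)^2}{N(v)},\qquad h(v)=\frac{N(v)}v .
\]
Up to constants, $N(v)$ is the expected number of samples within $v$ of $\mu$. Thus $J(v)$ is a signal-to-noise ratio at scale $v$. We aggregate it over scales as follows:
\begin{gather*}
F(L)=L^2\int_L^\infty\frac{J(v)}{v^3}\,dv,\qquad G(w,L)=\int_w^L\frac{J(v)}v\,dv,\\
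\Psi_A(L)=F(L)+\max_{0<w\le L}\Big\{G(w,L)-A\log\frac Lw\Big\}\qquad(A>0).
\end{gather*}
The maximum exists because $J$ vanishes below $\sigma_1$. Note that $\Psi_A\ge F$, and that $\Psi_A(L)$ depends only on the ratios $\sigma_i/L$.

\section{Overview of Our Techniques}

This section is informal. The proofs are in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\subsection{Intuition and Existing Estimators}

Suppose $m<n^{1/4}$ samples have variance $1$ and the rest have one large variance. The median confines $\mu$ to a window of some length $L$ that holds about $\sqrt n$ samples. The signals add about $m$ to the count in a unit interval at $\mu$, while the other samples make that count fluctuate with variance $\sqrt n/L$. Deciding between two given locations therefore requires $m^2L/\sqrt n\gtrsim1$. But there are $L$ unit intervals to search, and the true one must beat all the others. This requires $m^2L/\sqrt n\gtrsim\log L$, which is the logarithm in Theorem~\ref{thm:sos}.

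So one logarithm is real, and it belongs only to scales below the target accuracy. Tests with a common threshold over all locations and widths, as in \cite{CV24,CV25}, pay $\log n$ at every scale. To be instance-optimal we must also add up weak evidence from many scales, since relying on the best single scale can lose an unbounded factor.

\subsection{A Binary Search Estimator}

We locate $\mu$ by binary search. At resolution $L$, Algorithm~\ref{alg:test} decides on which side of a point $z$ the mean lies. It only has to be right when $L\le|\mu-z|\le5L$. It compares a score $S$ of the rescaled data with the same score of their mirror image. The score has three main parts.

\textbf{Balance.} For scales above $L$ we compare the two sides of $z$, as in \cite{CV24}. The weight of each scale is learned from the distances $|X_i-z|$. Given these distances the signs are independent, so choosing the weights costs no union bound.

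\textbf{Bumps.} For scales below $L$ we follow nested windows down towards a candidate location. At each level we add the squared standardized excess of the inner count over the outer count, and subtract a constant. That constant pays both for the search and for not knowing the shape of the bump.

\textbf{Clusters.} When $m\le\log(n/\delta)$, a constant factor in $m$ can change the exponent of $n$. Here we use a sharp bound on the probability of seeing $m$ points as tightly clustered as the signals, refining the idea of \cite{CDKL14}.

\begin{algorithm}[t]
\caption{Testing on which side of $z$ the mean lies}\label{alg:test}
\begin{algorithmic}[1]
\Procedure{Test}{$z,L$}
\State $x_i\gets(X_i-z)/L$ for all $i$
\State \Return RIGHT if $S(x)>S(-x)$, and LEFT otherwise \Comment{$S$ is given in Definition~\ref{def:scores}}
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{Estimating the mean}\label{alg:est}
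\begin{algorithmic}[1]
\State $L\gets$ the least power of $2$ that is at least $\max_iX_i-\min_iX_i$
\State $\theta\gets$ a point of $2L\mathbb Z$ nearest to $\min_iX_i$
\Loop \Comment{The current interval is $[\theta-4L,\theta+4L]$}
\If{\Call{Test}{$\theta+L,L$} $=$ RIGHT} $\theta\gets\theta+2L$
\ElsIf{\Call{Test}{$\theta-L,L$} $=$ LEFT} $\theta\gets\theta-2L$
\EndIf
\State $L\gets L/2$
\EndLoop
\State \Return the limit $\muh$ of $\theta$ \Comment{In practice, stop at the desired precision}
\end{algorithmic}
\end{algorithm}

\subsection{Analyzing Estimation Error}

One quantity governs both bounds. A test at resolution $L$ errs with probability at most $Ce^{-c\Psi_A(L)}$, for a large constant $A$. Only ten test points per resolution matter, and the errors decay geometrically above the critical resolution, so the search loses nothing further.

Conversely, suppose that most samples near $\mu$ have standard deviation above $L$. We show that an oracle then errs by $L$ with probability at least $ce^{-C\Psi_A(L)}$, for a small constant $A$. The difficulty is that the samples are not identically distributed. We carve out of each Gaussian several layers whose shapes do not depend on its variance. Within a layer the samples are i.i.d., and we hide both a shift of the mean and a decoy cluster inside the layers. Finally, subsampling at rate $\eta$ multiplies $J$ by $O(\eta)$, which closes the gap between the two constants.

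\section{Estimation Error Guarantees}\label{sec:upper}

We first define the scores and reduce estimation to testing. We then show that the score on the wrong side is small (Section~\ref{sec:null}) and that the score on the correct side is large (Section~\ref{sec:power}). Section~\ref{sec:combine} combines these facts.

\subsection{Formalizing the Scores}

We begin with some properties of the quantities defined above.

\begin{lemma}\label{lem:facts}
For every list:
\begin{enumerate}
\item[(a)] $J(v)\le(v'/v)J(v')$ for $v\le v'$. Hence $J(L)\le3F(L)$, and $G(v/b,v)\lesssim J(v)\lesssim G(v,bv)$ for each fixed $b>1$.
\item[(b)] $\log\frac{h(w)}{h(L)}=\int_w^L\frac{M(v)}{N(v)}\frac{dv}v$ for $w\le L$.
\item[(c)] $F(L)\ge N(L)^2/(6n)$.
\item[(d)] Deleting entries that are at most $v$ does not increase $J(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $J=M^2/(vh)$, where $M$ is nondecreasing and $h$ is nonincreasing. Almost everywhere $h'=-M/v^2$. This gives (b), and also $F(L)=L^2\int_L^\infty (h')^2/h$. Moreover,
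\[
\int_L^\infty h^3\le\int_0^\infty\min(h(L),n/v)^3\,dv=\tfrac32nh(L)^2 .
\]
By Cauchy--Schwarz, $h(L)^4=\big(2\int_L^\infty hh'\big)^2\le6nh(L)^2F(L)/L^2$, which is (c). For (d), write $J(v)=M(v)^2/(M(v)+T)$ with $T=v\sum_{\sigma_i>v}1/\sigma_i$, and note that $y^2/(y+T)$ increases with $y$.
\end{proof}

\begin{definition}[Scores]\label{def:scores}
For $x\in\mathbb R^n$ and an interval $I$, let $\rho(I)$ be the number of entries of $x$ in $I$. Set
\[
S(x)=\max\big\{S_3+S_0/8,\ S_1/8,\ S_2/8\big\},
\]
where the four nonnegative scores are as follows.

\emph{Sign.} $S_0=\frac1n\big(\sum_i\sgn x_i\big)_+^2$.

\emph{Balance.} For $v\in\{16,32,64,\dots\}$, let $\hat N_v=\rho([-v,v])$, $\hat H_v=2\hat N_v-\hat N_{2v}$, and $\gamma_v=(\hat H_v)_+/(v\hat N_v)\le1/v$. Then
\[
S_1=\frac{\big(\sum_i\sgn(x_i)\,g(|x_i|)\big)_+^2}{\sum_ig(|x_i|)^2},\qquad\text{where }g(y)=\sum_v\gamma_v\frac yv\,\one[y\le v].
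\]

\emph{Bump.} For $a\in[1,5]$ and $k\ge1$, let $w_k=4^{-k}$, and let $a_k$ be $a$ rounded down to a multiple of $w_k/2$. The inner and outer windows are $I_k=(a_k-w_k,a_k+w_k]$ and $O_k=(a_k-3w_k,a_k-w_k]$. Then
\[
S_2=\sup_{a\in[1,5],\,K\ge0}\ \sum_{k=1}^K\big(T_k(a)-12\big),\qquad\text{where }T_k(a)=\frac{(\rho(I_k)-\rho(O_k))_+^2}{\rho(I_k)+\rho(O_k)} .
\]

\emph{Cluster.} Let $n_0=\rho((0,6])$. For $2\le k\le\rho((\frac12,6])$, let $r_k$ be the least empirical standard deviation $(\frac1k\sum(x_i-\bar x)^2)^{1/2}$ of $k$ entries in $(\frac12,6]$. Then $S_3$ is the maximum of $0$ and the numbers $-\log\big(\binom{n_0}kr_k^{k-1}\big)-4k$.
\end{definition}

The bump windows are nested: $I_{k+1}\cup O_{k+1}\subseteq I_k$. All of them lie in $(0,\infty)$.

\subsubsection{Search Algorithm}\label{sec:alg}

Let $\eps(L)$ be the supremum, over $z$ with $L\le|\mu-z|\le5L$, of the probability that \textsc{Test}$(z,L)$ returns the wrong side.

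\begin{lemma}\label{lem:search}
For every $\Delta>0$, we have $\Pr[|\muh-\mu|>8\Delta]\le2^{1-n}+10\sum_L\eps(L)$, where the sum is over powers of two $L>\Delta$.
\end{lemma}
\begin{proof}
The first interval contains all samples, so it contains $\mu$ with probability at least $1-2^{1-n}$. For each $L$, at most ten points $z\in L\mathbb Z$ satisfy $L\le|\mu-z|\le5L$. Suppose that all these tests are correct for all $L>\Delta$.

Consider a step with $L>\Delta$ and $|\mu-\theta|\le4L$. Both test points lie in $L\mathbb Z$ and within $5L$ of $\mu$. If the first branch is taken then $\mu>\theta$. If the second is taken then $\mu<\theta$. Otherwise $|\mu-\theta|<2L$. In each case the next interval contains $\mu$. The intervals are nested, so the first one with $L\le\Delta$ contains both $\mu$ and $\muh$.
\end{proof}

\textbf{Running time.} Stopping once $4L\le\xi$ changes the output by at most $\xi$. Let $\Lambda$ be $\log n$ plus the logarithm of the ratio between the range of the data and the smaller of $\xi$ and the least gap between samples. There are $O(\Lambda)$ tests. In $S_1$, only $O(\Lambda)$ scales precede the geometric tail $\gamma_v=1/v$. In $S_2$, a path can be ended at a window holding more than twelve samples. So the depth is $O(\Lambda)$, with $O(n)$ relevant windows per level. In $S_3$, the best subsets are consecutive in sorted order. The total is $\tilde O(n^2\Lambda+n\Lambda^2)$ arithmetic operations.

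Restricting $S_3$ to $k\le\log^2n$ reduces this to $\tilde O(n\Lambda^2)$. Our proofs only need clusters of size at most $\log(n/\delta)$, and only for Theorem~\ref{thm:sos}. The restricted algorithm therefore satisfies Theorem~\ref{thm:inst} in full, and Theorem~\ref{thm:sos} whenever $\log(n/\delta)\le\log^2n$.

\subsection{Well-Behaved Properties of the Scores}\label{sec:null}

\begin{lemma}\label{lem:null}
Let the $x_i$ be independent Gaussians with a common mean that is at most $0$. Then $\Ex e^{S_j/4}\le7$ for $j=0,1,2$. Also $\Pr[S_3\ge s\mid\mathcal F]\le e^{-s}$ for all $s$, where $\mathcal F$ reveals which entries lie in $(0,6]$ and the values of all the others. Consequently $\Pr[S\ge s]\le12e^{-s/2}$.
\end{lemma}
\begin{proof}
Given all the $|x_i|$, the signs are independent with nonpositive means, and $g$ is fixed. By Hoeffding's inequality, $S_0$ and $S_1$ each exceed $s$ with probability at most $e^{-s/2}$. This tail bound gives $\Ex e^{S_j/4}\le2$.

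For $S_2$, fix $a$. Condition on which entries lie in $I_j$ and in $O_j$ for $j<k$, and on which lie in $I_k\cup O_k$. By nesting, the last entries are still independent, each with its law conditioned on $I_k\cup O_k$. Their densities decrease on $(0,\infty)$, so each lies in $I_k$ with probability at most $1/2$. As before, the conditional expectation of $e^{T_k/4}$ is at most $2$. The point $a_K$ determines $a_1,\dots,a_K$ and takes at most $9\cdot4^K$ values. Hence
\[
\Ex e^{S_2/4}\le1+9\sum_{K\ge1}(8e^{-3})^K\le7 .
\]

Given $\mathcal F$, the entries in $(0,6]$ are independent with decreasing densities. These densities are therefore at most $2$ on $(\frac12,6]$. The vectors in $(\frac12,6]^k$ with standard deviation at most $r$ lie in a cylinder of length $6\sqrt k$, whose cross-section is a $(k-1)$-dimensional ball of radius $r\sqrt k$. That ball has volume at most $(2\pi ekr^2/(k-1))^{(k-1)/2}\le(6r)^{k-1}$. So $\Pr[r_k\le r\mid\mathcal F]\le\binom{n_0}k15^kr^{k-1}$. For $s>0$, a union bound gives $\Pr[S_3\ge s\mid\mathcal F]\le e^{-s}\sum_{k\ge2}(15e^{-4})^k\le e^{-s}$. The last claim follows from Markov's inequality and a union bound.
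\end{proof}

\subsection{Existence of Large Scores}\label{sec:power}

In this subsection we work in units of $L$. The $x_i\sim N(d,\sigma_i^2)$ are independent, with $d\in[1,5]$.

\begin{lemma}[Balance]\label{lem:bal}
$\Pr[S_1\le cF(1)]\le Ce^{-cF(1)}$.
\end{lemma}
\begin{proof}
Let $v$ range over $\{16,32,\dots\}$. Put
\[
H(v)=\sum_i\min(1,v/\sigma_i)^3,\qquad W=\sum_v\frac{H(v)^2}{v^2N(v)} .
\]
Since $M\le H\le N$, Lemma~\ref{lem:facts}(a) gives $W\gtrsim F(1)$. It suffices to prove the claim with $W$ in place of $F(1)$.

\underline{Expectations.} We have $\Pr[|x_i|\le v]\asymp\min(1,v/\sigma_i)$, so $\Ex\hat N_v\asymp\Ex\hat N_{2v}\asymp N(v)$. Sample $i$ contributes
\[
\sum_\pm\int_0^v\big[\phi_{\sigma_i}(y\pm d)-\phi_{\sigma_i}(y+v\pm d)\big]\,dy
\]
to $\Ex\hat H_v$. Here $(y+v\pm d)^2-(y\pm d)^2\in[v^2/3,4v^2]$, so the integrand is of order $\phi_{\sigma_i}(y\pm d)\min(1,v^2/\sigma_i^2)$. Thus $\Ex\hat H_v\asymp H(v)$. Next let
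\[
\Xi_v=\sum_i\min\big\{1,\ |x_i|\tanh(|x_i|/\sigma_i^2)\big\}\,\one[|x_i|\le v].
\]
If $\sigma_i\le1$, the $i$th term is $\Omega(1)$ on the event $x_i\in[d,d+1]$. If $1<\sigma_i\le v$, it is $\Omega(1)$ on the event $x_i\in[\sigma_i/2,\sigma_i]$. Both events have constant probability. If $\sigma_i>v$, the term is $\Omega(v^2/\sigma_i^2)$ on the event $x_i\in[v/2,v]$, which has probability $\Omega(v/\sigma_i)$. Thus $\Ex\Xi_v\gtrsim H(v)$.

\underline{Concentration.} Put $t_v=\kappa Wv$ for a small constant $\kappa$. We may assume $\kappa W\ge1$, since otherwise the claim is trivial. By Bernstein's inequality, outside an event of probability $C\sum_ve^{-t_v}\le Ce^{-\kappa W}$, every $v$ satisfies
\[
|\hat N_v-\Ex\hat N_v|+|\hat H_v-\Ex\hat H_v|\lesssim\sqrt{N(v)t_v}+t_v,\qquad \Xi_v\ge\tfrac12\Ex\Xi_v-Ct_v .
\]
Condition on values $|x_i|$ for which this holds, and fix a large constant $C_1$. If $N(v)<C_1t_v$, then $(\hat H_v)_+^2/\hat N_v\le\hat N_v\lesssim t_v$. Otherwise $\hat N_v\asymp N(v)$. In both cases
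\[
v^2\gamma_v^2\hat N_v\lesssim H(v)^2/N(v)+t_v .
\]
For $v\le v'$, the cross term of $v$ and $v'$ in $\sum_ig(|x_i|)^2$ is at most $(v/v')\gamma_v\gamma_{v'}(\hat N_v\hat N_{v'})^{1/2}$. Therefore
\begin{equation}\label{eq:var}
\sum_ig(|x_i|)^2\le3\sum_v\gamma_v^2\hat N_v\lesssim W .
\end{equation}

Call $v$ \emph{strong} if $H(v)^2/N(v)\ge C_1t_v$. For a strong $v$ we have $\hat N_v\asymp N(v)$ and $\hat H_v,\Xi_v\gtrsim H(v)$. The other scales contribute at most $C_1\kappa W\sum_v1/v\le W/2$ to $W$, once $\kappa$ is small. The conditional mean of $\sgn x_i$ is $\tanh(d|x_i|/\sigma_i^2)$. So the conditional mean of $\sum_i\sgn(x_i)g(|x_i|)$ is at least
\[
\sum_v\frac{\gamma_v\Xi_v}v\gtrsim\sum_{v\text{ strong}}\frac{H(v)^2}{v^2N(v)}\ge\frac W2 .
\]
By \eqref{eq:var} and Hoeffding's inequality, the sum is at least half its mean except with probability $e^{-cW}$. In that case $S_1\gtrsim W$.
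\end{proof}

\begin{lemma}[Bump]\label{lem:bump}
For every $K\ge1$, we have $\Ex e^{-S_2}\le\exp\big(12K-c\sum_{k=1}^KJ(w_k/8)\big)$.
\end{lemma}
\begin{proof}
Take $a=d$. Then $I_k\supseteq[d-w_k/2,d+w_k/2]$, and every sample is at least as likely to lie in $I_k$ as in $O_k$. For a small constant $\kappa\le1/10$, put
\[
\beta_k=\kappa\,\frac{M(w_k/8)}{N(w_k/8)}\le\kappa,\qquad f_k=\beta_k(\one_{I_k}-\one_{O_k})-\frac{\beta_k^2}4\one_{I_k\cup O_k}.
\]
By the AM--GM inequality, $T_k(d)\ge\sum_if_k(x_i)$. Fix $i$, and let $k_0$ be the number of $k\le K$ with $\sigma_i\le w_k/8$. Split $\sum_{k\le K}f_k(x_i)=f'+f''$ into the terms with $k\le k_0$ and those with $k>k_0$.

\underline{Wide windows.} We have $f'\ge\frac34\sum_{k\le k_0}\beta_k-2U$, where $U=\sum_{k\le k_0}\beta_k\one[x_i\notin I_k]$. Chebyshev's inequality gives $\Pr[x_i\notin I_k]\le16^{-(k_0-k)-1}$. Telescoping the exponential,
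\[
\Ex e^{4U}-1\le\sum_{k\le k_0}(e^{4\beta_k}-1)\,e^{4\kappa(k_0-k)}\Pr[x_i\notin I_k]\le\frac5{16}\sum_{k\le k_0}\beta_k .
\]
Hence $\Ex e^{-2f'}\le\exp(-\sum_{k\le k_0}\beta_k)$.

\underline{Narrow windows.} Telescoping again,
\[
e^{-2f''}-1=\sum_{k>k_0}\exp\Big(-2\sum_{k_0<j<k}f_j(x_i)\Big)\big(e^{-2f_k(x_i)}-1\big).
\]
The last factor vanishes unless $x_i\in I_k\cup O_k$. On that event, nesting makes the first factor a constant in $(0,1]$. Since $\Pr[x_i\in I_k]\ge\Pr[x_i\in O_k]$, the last factor has expectation at most $C\beta_k^2\Pr[x_i\in I_k\cup O_k]$. Hence $\Ex e^{-2f''}\le\exp\big(C\sum_k\beta_k^2\min(1,w_k/(8\sigma_i))\big)$.

Combine the two bounds by Cauchy--Schwarz and multiply over $i$. This gives
\[
\log\Ex e^{-\sum_kT_k(d)}\le\sum_k\Big(-\tfrac12\beta_kM(w_k/8)+C\beta_k^2N(w_k/8)\Big)=-\Big(\frac\kappa2-C\kappa^2\Big)\sum_kJ(w_k/8).\qedhere
\]
\end{proof}

Write $\|Y\|_p=(\Ex|Y|^p)^{1/p}$.

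\begin{lemma}[Cluster]\label{lem:clust}
If $m\ge2$ and $\sigma_m\le1$, then $\|e^{-S_3}\|_4\le C^m(1+N(1)/m)^m\sigma_m^{m-1}$.
\end{lemma}
\begin{proof}
Let $T=\{i\le m:x_i\in(\frac12,6]\}$. If $|T|\ge2$, let $Y=r^{|T|-1}$, where $r$ is the standard deviation of $(x_i)_{i\in T}$. Otherwise let $Y=1$. For $k\le m$ we have $\binom{n_0}k\le n_0^k/k!\le e^m(1+n_0/m)^m$. Therefore
\[
e^{-S_3}\le e^{5m}(1+n_0/m)^m\,Y .
\]
The count $n_0$ is a sum of independent indicators with mean $O(N(1))$. The standard moment bound $\|n_0\|_p\lesssim\Ex n_0+p$ gives $\|(1+n_0/m)^m\|_8\le C^m(1+N(1)/m)^m$.

To bound $\Ex Y^8$, sum over the $2^m$ values of $T$. Each $i\le m$ lies outside $T$ with probability at most $\Pr[|x_i-d|\ge\frac12]\le C\sigma_m^8$. For a fixed set of $k\ge2$ indices, $r^2$ is stochastically at most $\sigma_m^2\chi^2_k/k$. So $\Ex r^{8(k-1)}\le C^k\sigma_m^{8(k-1)}$. By independence, each value of $T$ contributes at most $C^m\sigma_m^{8(m-1)}$. H\"older's inequality finishes the proof.
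\end{proof}

\subsection{Combining Ingredients}\label{sec:combine}

\begin{lemma}[One test]\label{lem:test}
There is a universal constant $A_0$ such that:
\begin{enumerate}
\item[(a)] $\eps(L)\le Ce^{-c\Psi_{A_0}(L)}$ for every $L$.
\item[(b)] $\eps(L)\le C^m\big(1+N(L)/m\big)^me^{-cN(L)^2/n}(\sigma_m/L)^{m-1}$ whenever $m\ge2$ and $L\ge\sigma_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
By scaling and symmetry we may take $L=1$, $z=0$ and $\mu=d\in[1,5]$. We bound $\Pr[S(-x)\ge S(x)]$. Lemma~\ref{lem:null} applies to $-x$.

(a) For every $s$, the error probability is at most $12e^{-s/2}+\Pr[S(x)\le s]$. By Lemma~\ref{lem:bal}, it is at most $Ce^{-cF(1)}$.

Now fix $w\le1$. Put $K=1+\lfloor\log(1/w)\rfloor$ and $\Sigma=\sum_{k\le K}J(w_k/8)$. Let $Q=c_1\Sigma-12\log(1/w)$, where $c_1$ is the constant of Lemma~\ref{lem:bump}. That lemma gives $\Ex e^{-S_2}\le e^{12-Q}$. Taking $s=Q/16$ bounds the error probability by $Ce^{-Q/32}$.

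Since $w_K\le w$, Lemma~\ref{lem:facts}(a) gives $G(w,1)\le C_1(\Sigma+F(1))$. With $A_0=12C_1/c_1$ we get
\[
F(1)+G(w,1)-A_0\log(1/w)\le(1+C_1)F(1)+(C_1/c_1)Q\lesssim\max\{F(1),Q\}.
\]
Choosing the maximizing $w$ proves (a).

(b) Let $\tilde S=S_3(x)+S_0(x)/8\le S(x)$. Both $\tilde S$ and $S_0(-x)$ are determined by the information $\mathcal F$ of Lemma~\ref{lem:null} for $-x$. Hence
\[
\Pr[S_3(-x)+S_0(-x)/8\ge\tilde S]\le\Ex e^{S_0(-x)/8-\tilde S}.
\]
Apply Markov's inequality to the other two parts of $S(-x)$, and then H\"older's inequality. The error probability is at most
\[
\sum_{j=0}^2\Ex e^{S_j(-x)/8-\tilde S}\le3\sqrt7\,\|e^{-\tilde S}\|_2\le8\,\|e^{-S_3(x)}\|_4\,\|e^{-S_0(x)/8}\|_4 .
\]
We have $\Ex\sum_i\sgn x_i\ge N(1)/2$, so Hoeffding's inequality gives $\Ex e^{-S_0(x)/2}\le2e^{-N(1)^2/(32n)}$. Now apply Lemma~\ref{lem:clust}.
\end{proof}

The next lemma makes the errors summable over resolutions.

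\begin{lemma}\label{lem:chain}
Let $t\ge1$ and $\Delta>0$. Suppose that $\Psi_A(u)\ge At$ for all $u>\Delta$. Then $\Psi_{A/6}(L)\ge\frac A6\big(t+\log(L/\Delta)\big)$ for all $L>\Delta$.
\end{lemma}
\begin{proof}
Set $u_0=L$. Given $u_j$, let $v_j$ attain the maximum in $\Psi_A(u_j)$, and set $u_{j+1}=v_j/e$. Stop at the first $r$ with $u_{r+1}\le\Delta$. Summing the hypotheses,
\[
\sum_{j\le r}\big(F(u_j)+G(v_j,u_j)\big)\ge A\big((r+1)t+\log(L/v_r)-r\big)\ge A\big(t+\log(L/v_r)\big).
\]
The intervals $[v_j,u_j]$ are disjoint and the $u_j$ decrease geometrically. So the left side integrates $J(v)/v$ over $v\ge v_r$ with a weight of at most $3\min(1,L^2/v^2)$. It is thus at most $3(F(L)+G(v_r,L))$. It follows that $\Psi_{A/6}(L)\ge\frac A3t+\frac A6\log(L/v_r)$. Finally, use $v_r\le e\Delta$ and $t\ge1$.
\end{proof}

\begin{theorem}[Error on every list]\label{thm:upper}
There is a universal constant $A_1$ such that, for every list and every admissible $\delta$, Algorithm~\ref{alg:est} has error at most $8\Delta$ with probability at least $1-\delta$, where
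\[
\Delta=\sup\{L:\Psi_{A_1}(L)<A_1t\}.
\]
\end{theorem}
\begin{proof}
We have $\Delta>0$ because $\Psi_{A_1}(L)\to0$ as $L\to0$. Take $A_1\ge6A_0$ large. Lemmas~\ref{lem:test}(a) and~\ref{lem:chain} give $\eps(L)\le C(\delta\Delta/L)^{cA_1/6}$ for $L>\Delta$. Over powers of two, these bounds sum to at most $\delta/20$. Apply Lemma~\ref{lem:search}.
\end{proof}

For the Subset-of-Signals bounds, we abbreviate
\[
R=R(n,m,\delta),\qquad \ell=\log(n/\delta),\qquad q=nt^3/m^4,\qquad D=\sqrt{n\min(t,m)} .
\]
The last two cases of $R$ read $\sqrt q\,(1+\frac{\log q}t)$ for $q\ge1$, and $q^{1/6}$ for $q<1$. For admissible $\delta$, the ratio $\ell/(nt^3)^{1/4}$ is as small as we wish. Also, $m\le c_*^{1/4}D$ whenever $q\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm:sos}(i)]
Measure lengths in units of $\sigma_m$. Write $L=\lambda R$, with $\lambda\ge C_0$ for a large constant $C_0$.

\underline{Case $m\le\ell$.} Here $R\ge1$ and $R^{m-1}\ge(D/m)^m/\delta$. Put $y=N(L)/\sqrt n$.

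If $t\ge m$, then $1+N(L)/m\le(D/m)(1+y/\sqrt m)$. Also $(1+y/\sqrt m)^me^{-cy^2}\le e^{y\sqrt m-cy^2}\le C^m$. So Lemma~\ref{lem:test}(b) gives $\eps(L)\le C^m\delta\lambda^{1-m}$.

Now let $t<m$, and fix a large constant $C_1$. If $y^2\ge C_1t\log\lambda$, then Lemmas~\ref{lem:test}(a) and~\ref{lem:facts}(c) give $\eps(L)\le\delta/\lambda$. Otherwise $1+N(L)/m\lesssim(D/m)\sqrt{\log\lambda}$, and Lemma~\ref{lem:test}(b) gives $\eps(L)\le(C\sqrt{\log\lambda})^m\delta\lambda^{1-m}$.

Since $m\ge2$, in every case $\eps(L)\le\delta/\sqrt\lambda$ once $C_0$ is large. Apply Lemma~\ref{lem:search} with $\Delta=C_0R$.

\underline{Case $\ell<m\le4A_1\ell$.} The first case, applied to $\lfloor\ell\rfloor$ signals, gives error $O(\sqrt{nt}/\ell)$. This is $O(R)$, because $q\ge1$ and $t+\log q\ge\ell-4\log(4A_1\ell)\ge\ell/2$.

\underline{Case $m>4A_1\ell$.} By Theorem~\ref{thm:upper}, it suffices to show $\Psi_{A_1}(L)\ge A_1t$.

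First let $L\le2$. Lemma~\ref{lem:facts}(a) and (c) give
\[
F(2)\ge\frac16\max\Big\{\frac{m^2}{N(2)},\frac{N(2)^2}n\Big\}\ge\frac16\Big(\frac{m^4}n\Big)^{1/3}=\frac t{6q^{1/3}} .
\]
Since $R\ge q^{1/6}$, we get $F(L)\ge(L/2)^2F(2)\ge\lambda^2t/24\ge A_1t$.

Now let $L>2$. We may assume $F(L)<A_1t$, so that $h(L)\le\sqrt{6A_1nt}/L$ by Lemma~\ref{lem:facts}(c). The signals give $h(1)\ge h(L)+m/2$. By Lemma~\ref{lem:facts}(b),
\[
G(1,L)\ge m\log\frac{h(1)}{h(L)}\ge m\log(1+y),\qquad\text{where } y=\frac{mL}{2\sqrt{6A_1nt}} .
\]
It remains to show that $m\log(1+y)\ge A_1(t+\log L)$.

If $y\ge1$, then $t+\log L\le\ell+\log y$, while $m\log(1+y)\ge\frac m4(1+\log y)\ge A_1(\ell+\log y)$.

If $y<1$, put $\Gamma=t+(\log q)_+$. In both remaining cases of $R$ we have $R\ge\sqrt q\,\Gamma/t$ and $\log R\le2(\log q)_+$. Thus $t+\log L\le(2+\log\lambda)\Gamma$, while
\[
m\log(1+y)\ge\frac{my}2=\frac{tL}{4\sqrt{6A_1q}}\ge\frac{\lambda\Gamma}{4\sqrt{6A_1}} .
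\]
This suffices for large $C_0$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section the samples arrive in uniformly random order, so an estimator sees only their multiset. All three lower bounds come from one lemma.

\subsection{Hiding a Shift and a Cluster}

\begin{lemma}\label{lem:hide}
There are universal constants $c_0\in(0,1)$ and $C$ with the following property. Fix a \emph{background} list whose entries all exceed $1$. Let $B=\sum_i1/\sigma_i$, and let $F=F(1)$ be computed from this list alone. Let $\tau\in(0,1]^k$ be a random list with $0\le k\le c_0B$. Draw $\mu$ uniformly from $[-10,-9]\cup[9,10]$, and draw one sample from $N(\mu,s^2)$ for each entry $s$ of the two lists. Then every estimator satisfies
\[
\Pr[|\muh-\mu|\ge9]\ge\frac{e^{-CF}}{32\,\cM},\qquad\text{where }\ \cM=\Ex\sum_\pi\prod_{(i,j)\in\pi}\frac CB\,\phi_{s_{ij}}(\theta-\theta').
\]
Here $\pi$ ranges over the partial matchings between two copies of $[k]$, including the empty one. The points $\theta,\theta'$ are independent and uniform on $[0,1]$, the list $\tau'$ is an independent copy of $\tau$, and $s_{ij}=2(\tau_i^2+\tau_j'^2)^{1/2}$.
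\end{lemma}
\begin{proof}
Let $P_+$ and $P_-$ be the laws given $\mu>0$ and $\mu<0$. We construct a measure $Q$ on multisets, of total mass at least $1/2$, such that
\begin{equation}\label{eq:goal}
Q(\mathcal A)^2\le e^{CF}\cM\,P_\pm(\mathcal A)\qquad\text{for every event }\mathcal A .
\end{equation}
One of the events $\{\muh\le0\}$ and $\{\muh>0\}$ has $Q$-measure at least $1/4$, so \eqref{eq:goal} proves the lemma. For a randomized estimator, first fix its random seed.

\underline{Layers.} Let $b=1.1$, and let $v$ range over $\{b^j:j\ge-1\}$. Let $u_v$ be the probability density proportional to $(1+|x|)e^{-x^2/(2v^2)}$. Its normalizing constant is of order $v^2$. Put $\alpha_{iv}=\kappa v/\sigma_i$ if $bv<\sigma_i$, and $\alpha_{iv}=0$ otherwise. Add one more layer, $*$, with $u_*=u_{1/b}$ and $\alpha_{i*}=\kappa/\sigma_i$. For a small constant $\kappa$,
\begin{equation}\label{eq:dom}
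\alpha_{i*}u_*(x)+\sum_v\alpha_{iv}u_v(x)\le\phi_{\sigma_i}(x-\mu)\qquad\text{for all $x$ and all }|\mu|\le10 .
\end{equation}
Indeed, if $bv<\sigma_i$ then $e^{-x^2/(2v^2)}\le e^{-x^2/(22v^2)}e^{-bx^2/(2\sigma_i^2)}$. The sum $\sum_v\frac{1+|x|}ve^{-x^2/(22v^2)}$ is bounded uniformly in $x$. And $e^{-bx^2/(2\sigma_i^2)}\lesssim e^{-(x-\mu)^2/(2\sigma_i^2)}$, because $\sigma_i>1$.

By \eqref{eq:dom}, we can generate background sample $i$ in two steps. With probability $\alpha_{iv}$ it joins \emph{pool} $v$ and is drawn from $u_v$, and likewise for $*$. Otherwise it is drawn from the normalized remainder. Let $n_v$ and $n_*$ be the sizes of the pools.

\underline{The measure $Q$.} Generate the background with mean $0$. If $k\ge1$ and $n_*<\kappa B/2$, discard the outcome. Otherwise delete $k$ random members of pool $*$. Then add two independent clusters of $k$ samples, each with its own copy of $\tau$. One is centered uniformly in $[9,10]$ and the other uniformly in $[-10,-9]$.

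Take $c_0=\kappa/8$. If $k\ge1$, then $\Ex n_*=\kappa B\ge8k$. So $Q$ has mass at least $1/2$ by Chebyshev's inequality, and $n_*\ge4k$ on the outcomes that are kept. Since $Q$ is symmetric under reflection, it suffices to prove \eqref{eq:goal} for $P_+$.

\underline{A signed density.} Work under $P_+$, with the background generated through the pools. The \emph{home} of sample $i$ is the $v$ with $bv<\sigma_i\le b^2v$. For this $v$, put
\[
f_i(x)=\frac{\phi_{\sigma_i}(x)-\phi_{\sigma_i}(x-\mu)}{\alpha_{iv}u_v(x)} .
\]
Here $\alpha_{iv}\asymp1$ and $2\sigma_i^2\le2b^4v^2<2.93v^2$. By the mean value theorem, the numerator is $O((1+|x|)v^{-3}e^{-x^2/(3v^2)})$ in absolute value. Hence
\begin{equation}\label{eq:norm}
\int f_iu_v=0,\qquad\int f_i^2u_v\le C_1/v^2 .
\end{equation}

For each pool, write $y_1,y_2,\dots$ for its values. Let $Z_v$ be the average of $\prod_i(1+f_i(y_{\iota(i)}))$, where $i$ ranges over the members of pool $v$ whose home is $v$, and $\iota$ is a random injection of these members into $[n_v]$. If $k=0$, let $Z_*=1$. Otherwise let $Z_*$ be $\one[n_*\ge\kappa B/2]$ times the average of
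\[
\prod_{j=1}^k\frac{\phi_{\tau_j}(y_{\iota(j)}-\theta)}{u_*(y_{\iota(j)})}
\]
over a fresh copy of $\tau$, a uniform $\theta\in[-10,-9]$, and a random injection $\iota:[k]\to[n_*]$. Put $Z=Z_*\prod_vZ_v$. We claim that
\[
Q(\mathcal A)=\Ex_{P_+}[Z\one_{\mathcal A}].
\]
The event $\mathcal A$ is invariant under permuting the values within a pool. So in this expectation we may replace $Z_v$ by $\prod_i(1+f_i(X_i))$. The factor for $i$ adds $\phi_{\sigma_i}(x)-\phi_{\sigma_i}(x-\mu)$ to the part of the law of sample $i$ outside pool $*$. This recenters that sample at $0$. The factor $Z_*$ replaces $k$ members of pool $*$ by the second cluster. This proves the claim.

The variable $Z$ may be negative, but Cauchy--Schwarz still gives $Q(\mathcal A)^2\le P_+(\mathcal A)\,\Ex Z^2$. Given $\mu$ and the pool memberships, the pools are independent and each consists of i.i.d.\ values. We bound their second moments separately.

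\underline{Pool $*$.} For $|\theta|,|\theta'|\le10$, we have
\[
1/u_*(x)\lesssim e^{0.605x^2}\lesssim e^{3(x-\theta)^2/8+3(x-\theta')^2/8}.
\]
Also $\phi_s(y)e^{3y^2/8}\le2\phi_{2s}(y)$ for $s\le1$. Therefore
\[
\int\frac{\phi_{\tau_i}(x-\theta)\,\phi_{\tau'_j}(x-\theta')}{u_*(x)}\,dx\lesssim\phi_{s_{ij}}(\theta-\theta').
\]
Expand $Z_*^2$ using two independent injections. A position used by only one of them contributes the factor $1$. The shared positions define a matching, and a given matching of size $r$ arises with probability at most $(n_*-k)^{-r}\le(4/(\kappa B))^r$. So the conditional second moment of $Z_*$ is at most $\cM$.

\underline{Pool $v$.} Let $s_v$ be the number of samples whose home is $v$. Let $s\le\min(s_v,n_v)$ be the number of those that joined pool $v$. Expand $Z_v^2$ in the same way. By \eqref{eq:norm}, each shared position contributes a factor of absolute value at most $1+C_1/v^2$, and the other positions contribute $1$. Any $j$ positions used by the first injection are all used by the second with probability at most $(s/n_v)^j$. So the conditional second moment is at most
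\[
\Big(1+\frac{C_1s}{v^2n_v}\Big)^s\le\exp\big(C_1Y_v/v^2\big),\qquad\text{where }Y_v=\min(s_v,\,s_v^2/n_v).
\]

It remains to average over the memberships. Let $\bar n_v=\Ex n_v=\kappa v\sum_{\sigma_i>bv}1/\sigma_i$. For any constant $\beta\ge1$, we claim that
\begin{equation}\label{eq:mgf}
\Ex e^{\beta Y_v}\le\exp\Big(C_\beta\,\frac{s_v^2}{s_v+\bar n_v}\Big).
\end{equation}
This is immediate if $s_v=0$ or $\bar n_v\le16\beta s_v$. Otherwise the Chernoff bound $\Pr[n_v<\bar n_v/2]\le e^{-\bar n_v/8}$ shows that the left side is at most
\[
e^{2\beta s_v^2/\bar n_v}+e^{\beta s_v-\bar n_v/8}\le e^{2\beta s_v^2/\bar n_v}+16/\bar n_v\le e^{(2\beta+16)s_v^2/\bar n_v},
\]
which proves \eqref{eq:mgf}.

Next, $s_v\le M(b^2v)$ and $N(b^2v)-M(b^2v)\lesssim\bar n_v$. Since $y^2/(y+\bar n_v)$ increases with $y$, we get $s_v^2/(s_v+\bar n_v)\lesssim J(b^2v)$. Apply H\"older's inequality with exponents $C_2v^2$, where $\sum_v1/(C_2v^2)\le1$. Then use \eqref{eq:mgf} with $\beta=C_1C_2$, and Lemma~\ref{lem:facts}(a):
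\[
\Ex\prod_ve^{C_1Y_v/v^2}\le\exp\Big(C\sum_v\frac{J(b^2v)}{v^2}\Big)\le e^{CF}.
\]
Thus $\Ex Z^2\le e^{CF}\cM$, which proves \eqref{eq:goal}.
\end{proof}

\subsection{Subset-of-Signals}

As in \cite{LY20}, the hard lists have two distinct entries. We apply Lemma~\ref{lem:hide} in units of a length $L\gtrsim R$.

\begin{proof}[Proof of Theorem~\ref{thm:sos}(ii)]
First let $q\ge1$. Put $B=c_1D$ for a small constant $c_1$. For some $L\ge1$ to be chosen, take $m$ entries equal to $1$ and $n-m$ entries equal to $(n-m)L/B$. In units of $L$, the signals form the list $\tau=(1/L,\dots,1/L)$. The other entries form a background with $\sum_i1/\sigma_i=B$. Admissibility gives $m\le c_0B$, $m\le n/2$ and $B<n-m$, so Lemma~\ref{lem:hide} applies. We have $F=B^2/(2(n-m))\le c_1^2\min(t,m)$. Choose $c_1$ so that $CF\le\min(t,m)/4$.

There are at most $\binom mrm^r$ matchings of size $r$. Since $\phi_{s_{ij}}\le L$ and $\Ex\phi_{s_{ij}}(\theta-\theta')\le1$, each matching of size $r\ge1$ contributes at most $(C_1/B)^rL^{r-1}$ to $\cM$. Therefore
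\begin{equation}\label{eq:M}
\cM\le1+\frac1L\Big(1+\frac{C_1mL}B\Big)^m .
\end{equation}
So the error is at least $9L$ with probability greater than $\delta$, provided that
\begin{equation}\label{eq:need}
\frac1L\Big(1+\frac{C_1mL}B\Big)^m\le\frac1{64}\,e^{t-\min(t,m)/4}.
\end{equation}

\underline{Case $m\le\ell$.} Define $z$ and $L$ by
\[
z^{m-1}=\frac B{320C_1m}\,e^{t-\min(t,m)/4},\qquad L=\frac{B(z-1)}{C_1m}.
\]
Then $(m-1)\log z\ge\frac34t+\frac12\log n-\log\ell-C\ge\ell/4$. So $z\ge e^{1/4}$ and $z/(z-1)\le5$, which gives \eqref{eq:need}. Moreover $z\gtrsim(\sqrt n/\delta)^{1/(m-1)}$, so $L\asymp Bz/m\gtrsim R$. Finally, $L\ge1$ because $B/m$ is large.

\underline{Case $m>\ell$ and $q\ge q_0$.} Take $L=c_2R\ge c_2\sqrt q$, where $c_2=\min\{1,c_1/(4C_1)\}$ and $q_0=c_2^{-4}$. Then $L\ge1$ and $C_1m^2L/B\le(t+\log q)/4$. The left side of \eqref{eq:need} is at most $e^{t/4}q^{1/4}/(c_2\sqrt q)\le e^{t/4}$, which suffices.

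\underline{Case $m>\ell$ and $q<q_0$.} Here $R\lesssim q^{1/6}$, and we use a different list. Take $m$ entries equal to $1$ and $n-m$ entries equal to $s=(n/m)^{2/3}$. For $1\le v<s$ we have $N(v)\ge nv/s$. Hence
\[
F(1)\le\frac{m^2s}{3n}+\frac n{2s^2}\le\Big(\frac{m^4}n\Big)^{1/3}=\frac t{q^{1/3}} .
\]
Let $L=c_3q^{1/6}<1$ for a small constant $c_3$. Then $F(L)=L^2F(1)\le c_3^2t$. Apply Lemma~\ref{lem:hide} in units of $L$, with $k=0$ and the whole list as the background. The error is at least $9L$ with probability at least $e^{-Cc_3^2t}/32>\delta$.
\end{proof}

The condition $m\ge2$ is needed. For $m=1$ the bound \eqref{eq:M} stays bounded as $L\to\infty$, so no finite error can be guaranteed.

\subsection{Competing with the Oracle}

For a general list, the second moment $\cM$ is controlled by the same quantity $\Psi$ as our tests.

\begin{lemma}\label{lem:oracle}
There is a universal constant $A_2>0$ with the following property. Suppose that $M(L)\le c_0N(L)/2$, and that $\mu$ is uniform on $[-10L,-9L]\cup[9L,10L]$. Then every estimator, even one that knows the list, has error at least $9L$ with probability at least $\frac1{128}e^{-C\Psi_{A_2}(L)}$.
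\end{lemma}
\begin{proof}
Take $L=1$. Let $\tau$ consist of the $k=M(1)$ entries that are at most $1$, and let the other entries be the background. Then $B=N(1)-k\ge N(1)/2$, so $k\le c_0B$. By Lemma~\ref{lem:facts}(d), the quantity $F$ of the background is at most $F(1)$.

Put $w=|\theta-\theta'|$ and $v_i=\max(\tau_i,w)$. We have $\phi_{s_{ij}}(w)\lesssim1/\max(v_i,\tau_j)$, and $\sum_j1/\max(v_i,\tau_j)=h(v_i)-B$. Drop the requirement that different $i$ have different partners. For a constant $C_1\ge1$, this gives
\[
\cM\le\Ex\prod_{i=1}^k\Big(1+C_1\frac{h(v_i)-B}B\Big)\le\Ex\prod_{i=1}^k\Big(\frac{h(v_i)}B\Big)^{C_1}.
\]
By Lemma~\ref{lem:facts}(b), $\sum_i\log(h(v_i)/h(1))=G(w,1)$. Also $k\log(h(1)/B)\le k^2/B\le2J(1)\le6F(1)$. Take $A_2=1/(2C_1)$. Since $G(w,1)\le\Psi_{A_2}(1)+A_2\log(1/w)$, we obtain
\[
\cM\le e^{7C_1\Psi_{A_2}(1)}\,\Ex w^{-1/2}\le4e^{7C_1\Psi_{A_2}(1)} .
\]
Apply Lemma~\ref{lem:hide}.
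\end{proof}

In the rest of this subsection, primes denote quantities computed from the drawn list.

\begin{lemma}\label{lem:sub}
Draw $n'=pn$ entries uniformly from a list of length $n$, with or without replacement. With probability at least $1/2$, every $v$ satisfies
\[
\frac{M'(v)}{N'(v)}\le144\,\frac{M(v)}{N(v)}\qquad\text{and}\qquad J'(v)\le576p\,J(v).
\]
\end{lemma}
\begin{proof}
Let $U_k$ be the number of draws among the first $k$ entries. The numbers of times that the entries are drawn are exchangeable, so $U_k/k$ is a reverse martingale with mean $p$. By Doob's inequality, $U_k\le4pk$ for all $k$ with probability at least $3/4$.

Since $\operatorname{Var}U_k\le pk$, Chebyshev's inequality gives $\Pr[U_k\le pk/2]\le4/(pk)$. Sum this over $k=2^j\lceil32/p\rceil\le n$, $j\ge0$, and use the monotonicity of $U_k$. With probability at least $3/4$, we get $U_k\ge pk/4-8$ for all $k$.

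On both events, $pM/4-8\le M'\le4pM$. The identity $N(v)=v\int_v^\infty M(u)u^{-2}\,du$ then gives $N'\ge pN/4-8$. If $M'(v)=0$, there is nothing to prove. Otherwise $N'(v)\ge1$, so $N'(v)\ge pN(v)/36$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inst}]
Fix any $L$ with $\Psi_{A_1}(L)<A_1t$. We show that $\OPT(\sigma,\lfloor\eta n\rfloor,\delta)\ge9L$. Theorem~\ref{thm:upper} then finishes the proof. Give $\mu$ the prior of Lemma~\ref{lem:oracle}, and condition on the drawn list. We assume $\eta\le\min\{1/2,\,A_2/(576A_1)\}$.

\underline{Case $M(L)\le c_0N(L)/288$.} On the event of Lemma~\ref{lem:sub}, the drawn list satisfies the hypothesis of Lemma~\ref{lem:oracle}. It also satisfies $\Psi'_{A_2}(L)\le576\eta\,\Psi_{A_1}(L)\le576\eta A_1t$.

\underline{Case $M(L)>c_0N(L)/288$.} Now $M(L)\lesssim J(L)\le3F(L)\le3A_1t$. In particular $M(L)\le n/4$, by admissibility. With probability at least $(1-2M(L)/n)^{\eta n}\ge e^{-4\eta M(L)}$, no entry that is at most $L$ is drawn. Given this, the draws are uniform from the remaining list, at a rate $p\le2\eta$. The hypothesis of Lemma~\ref{lem:oracle} holds because $M'(L)=0$. By Lemmas~\ref{lem:sub} and~\ref{lem:facts}(d), with conditional probability at least $1/2$,
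\[
\Psi'_{A_2}(L)=F'(L)\le1152\eta F(L)\le1152\eta A_1t .
\]

In both cases the oracle's error is at least $9L$ with probability at least $\frac1{256}e^{-C\eta A_1t}$. This exceeds $\delta$ when $\eta$ is small.
\end{proof}

\subsection{The Cost of Not Knowing the List}

We use many lists, each with three precise samples. The oracle knows which shape of triple to look for. Any other estimator must consider all shapes, and some shape is likely to occur by chance.

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Let $\zeta=\zeta(\delta)\in(0,1)$ be chosen below. For integers $0\le j\le\frac18\log_2n$, put
\[
a_j=\zeta2^{-j}n^{-1/4},\qquad b_j=2^jn^{-1/4}.
\]
The $j$th list consists of $a_j,a_j,b_j$ and $n-3$ entries equal to $n$.

\underline{The oracle.} Let $\bar X$ be the sample mean, whose variance is at most $n$. Let $K=K(\delta)$ be large. The oracle looks for three different samples $X,X',X''$ with
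\[
|X-\bar X|\le K\sqrt n,\qquad|X'-X|\le Ka_j,\qquad|X''-X|\le Kb_j,
\]
and outputs $X$. With probability at least $1-\delta/2$, we have $|\bar X-\mu|\le K\sqrt n/2$, and each precise sample is within $K/2$ standard deviations of $\mu$. Then the precise samples form such a triple. Moreover, any such triple that contains a precise sample has $|X-\mu|\le2Kb_j\le1$, for large $n$.

The other samples have densities at most $1/n$. So the expected number of triples formed by them alone, with $|X-\mu|\le2K\sqrt n$, is at most $16K^3\sqrt n\,a_jb_j=16K^3\zeta$. Choose $\zeta$ to make this at most $\delta/2$. Then $\OPT(\sigma,n,\delta)\le1$ for each of these lists.

\underline{Any other estimator.} Choose $j$ uniformly at random. Apply Lemma~\ref{lem:hide} in units of $L=c_1\sqrt n$, with the three precise entries as $\tau$. Then $B\asymp L$ and $F\le c_1^2$. Choose $c_1$ so that $e^{-CF}\ge0.9$.

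Consider a nonempty matching between the triples of types $j$ and $j'$. Let $s_1\le\dots\le s_r$ be its widths $s_{ij}$, in the original units. Integrating the narrowest factor and bounding the others by their maxima, we see that it contributes $O(1/(Ls_2\cdots s_r))$ to $\cM$. For $r\le2$, this is $O(n^{-1/8}/\zeta)$. For $r=3$, we have $s_2\ge a_{\min(j,j')}$ and $s_3\ge b_{\max(j,j')}$, so the contribution is $O(2^{-|j-j'|}/\zeta)$. Averaging over $j$ and $j'$ gives $\cM\le1+O(1/(\zeta\log n))$.

For large $n$ we have $\cM\le1.1$. The error is then at least $9c_1\sqrt n$ with probability at least $0.9/(32\cdot1.1)>1/40$.
\end{proof}

\end{document}
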